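\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}}

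\title{Effective ampleness of the Griffiths bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker, Brunebarbe and Tsimerman showed that the Griffiths bundle $L$ is ample on the image $Y$ of a period map. We make their theorem effective for compact images. If the structure group has no nontrivial unipotent elements, then $L^m$ is very ample on $Y$ with $m$ at most linear in $\deg Y$. The constant depends only on the Hodge numbers, and $Y$ may have arbitrary singularities. We also show that polynomial growth in the degree is unavoidable: a fixed compact arithmetic quotient of a Mumford--Tate domain contains period images of degree at most $d$ on which $L^m$ has no nonzero section for any $1\le m\le d^{c}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_\Z$ be a lattice with a nondegenerate bilinear form $Q$, let $D$ be the domain of Hodge structures on $V_\Z$ with given Hodge numbers which are polarized by $Q$, and let $\Gamma\subset\Aut(V_\Z,Q)$ be a subgroup. A \emph{period map} is a locally liftable holomorphic map $\phi:X^{\mathrm{an}}\to\Gamma\bs D$, Griffiths transverse on the regular locus, where $X$ is a reduced separated algebraic space of finite type over $\C$. The closure $Y$ of its image is a \emph{period image}. Since $\Gamma$ may have infinite index, this includes period maps to arithmetic quotients $\Gamma\bs\Omega$ of Mumford--Tate domains $\Omega\subset D$. For such quotients, Bakker--Brunebarbe--Tsimerman \cite[Theorem 1.1]{BBT} proved Griffiths' conjecture: $Y$ is algebraic, and the Griffiths $\Q$-bundle $L=\bigotimes_p\det F^p$ is ample on $Y$.

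Their theorem does not say which power of $L$ embeds $Y$. If $\Gamma\bs\Omega$ is a Shimura variety, one power works for all $Y$, because it embeds the ambient space. In the non-classical case the ambient space supplies no sections. They are produced in \cite{BBT} by a Noetherian induction through thickenings of singular loci, which gives no control of the exponent.

We bound the exponent in terms of the degree
\[\deg Y=\sum_i\,(L^{n_i}\cdot Y_i),\]
where the $Y_i$ are the irreducible components of $Y$ and $n_i=\dim Y_i$.

\begin{thm}\label{main}
There are positive integers $C$ and $e$, depending only on the Hodge numbers, with the following property. Suppose $\Gamma$ has no unipotent element other than $1$, and let $Y\subset\Gamma\bs D$ be a period image. Then $Y$ is projective, and $L^m$ is very ample on $Y$ for every multiple $m$ of $e$ with
\[m\ge C\deg Y.\]
If $\Gamma$ is torsion-free one may take $e=1$.
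\end{thm}

The hypothesis holds whenever the arithmetic quotient $\Gamma\bs\Omega$ is compact. The constants do not depend on $X$, $Q$ or $\Gamma$, and $Y$ need not be normal, irreducible or equidimensional.

Theorem \ref{main} follows from a finer statement, which allows unipotent elements as long as $Y$ is compact. Let $\Gamma$ be torsion-free, and fix an invariant metric on $D$ as in \S\ref{notation}. Call $\rho\in(0,1]$ \emph{admissible} for $Y$ if every ball of radius $\rho$ in $D$ centered over a point of $Y$ injects into $\Gamma\bs D$. Define the \emph{local degree}
\[\delta_\rho(Y)=\sup_{x\in\Gamma\bs D}\ \sum_i\rho^{-2n_i}\int_{Y_i\cap B(x,\rho)}\omega^{n_i},\]
where $\omega$ is the Chern form of the Hodge metric on $L$.

\begin{thm}\label{mainlocal}
Let $\Gamma$ be torsion-free, $Y$ the image of a period map from a smooth projective variety, and $\rho$ admissible for $Y$. Let $k,\ell\ge1$, and let $Y_\ell\subset\Gamma\bs D$ be the thickening defined by $I_Y^\ell$. Then $L^m$ is $k$-jet ample on $Y_\ell$ for all
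\[m\ge C\rho^{-2}\bigl(\ell\,\delta_\rho(Y)+k\bigr),\]
where $C$ depends only on the Hodge numbers.
\end{thm}

The classical case suggests that the exponent might depend on $\Gamma\bs\Omega$ alone. This is false, even for nodal curves and even for the existence of a single section.

\begin{thm}\label{mainlower}
There are a three-dimensional Mumford--Tate domain $\Omega$ with Hodge numbers $(2,8,2)$, a torsion-free cocompact arithmetic lattice $\Gamma$, and a constant $c>0$ such that the following holds. For every large $d$ there is a period image $Y\subset\Gamma\bs\Omega$, which is a nodal curve, with $\deg Y\le d$ and
\[H^0(Y,L^m)=0\qquad\text{for all }1\le m\le d^{c}.\]
\end{thm}

For this quotient, the least exponent which embeds all period images of degree at most $d$ therefore lies between $d^c$ and $Cd$. We do not determine the exact order of growth, nor whether a bound independent of the degree holds for normal $Y$. We also prove no bound for non-compact period images, since our estimates degenerate in the cusps.

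The proof of Theorem \ref{mainlocal} involves no induction on the singular locus. Its model is the fact that a projective variety of degree $d$ is cut out set-theoretically by equations of degree $d$, which leads to linear bounds in vanishing theorems, as in \cite{BEL}. In place of equations we construct a function on $\Gamma\bs D$ with logarithmic poles along $Y$, whose complex Hessian is bounded below in terms of the local degree. The ambient manifold is in general not K\"ahler, and $L$ is not positive on it. However, the successive quotients of the multiplier ideals of our function come from projective manifolds lying over $Y$, and there the Kawamata--Viehweg theorem applies.

The curves in Theorem \ref{mainlower} are unions of Shimura curves from two families, whose tangent lines span a contact distribution. Geometry of numbers shows that these unions are very well connected at small scales. As a result, a section of a small power of $L$ is close to a holomorphic section on the ambient threefold. This is impossible, because the threefold is covered by rational curves on which $L$ is negative.

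\subsection{Previous results}
The compact case of the conjecture goes back to Griffiths \cite[Theorem 9.7]{G}. Engel--Tayou \cite[\S2]{ET} point out that singularities matter already in this case, since the Zariski tangent spaces of $Y$ need not be horizontal. Their paper is the closest to ours. For compact $\Gamma\bs\Omega$ it studies the parameter spaces of period images of bounded volume, by qualitative methods.

Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT} extended $L$ to an ample bundle on a Baily--Borel compactification of $Y$. Hu--Liu--Shen \cite{HLS} proved semiampleness without o-minimality. Both papers obtain uniform exponents for certain Calabi--Yau fibrations whose fibers lie in a bounded family. We know of no earlier estimate for the exponent in terms of the degree of a period image.

Our potential is a localized form of the Lelong--Skoda transform, which Vigny \cite{V} constructed on compact K\"ahler manifolds. The use of the injectivity radius to measure positivity along the diagonal follows Hwang--To \cite{HT}. Lifting sections across one jumping number at a time is a known technique; see for instance Demailly \cite{D2}.

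\subsection{Outline}
The potential is constructed in \S\ref{secpot}, and \S\ref{seccrit} turns such potentials into sections. Theorems \ref{main} and \ref{mainlocal} are proved in \S\ref{secproof}, and Theorem \ref{mainlower} in \S\ref{seclower}. Some consequences are collected in \S\ref{secapp}.

\subsection{Notation}\label{notation}
Put $N=\dim D$ and $G=\Aut(V_\R,Q)$. The group $G$ acts transitively on $D$ with compact stabilizers. The invariant form $\omega$ is positive on the horizontal subbundle \cite[Proposition 7.15]{G}. We fix a $G$-invariant Hermitian form $\eta$ on $D$ which equals $\omega$ on that subbundle, and measure distances with $\eta$. These data depend only on the Hodge numbers. So do the positive constants denoted $c$ in \S\S\ref{secpot}--\ref{secproof}, which may change from line to line.

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and normalize Lelong numbers by $\nu(\log|z|^2,0)=1$. Varieties may be disconnected. A line bundle $A$ on $Z$ is \emph{$k$-jet ample} if
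\[H^0(Z,A)\to\bigoplus_i A\otimes\O_Z/\fm_{y_i}^{k_i}\]
is onto for all distinct points $y_i$ and positive integers $k_i$ with $\sum k_i\le k+1$. On a projective scheme, a $1$-jet ample bundle is very ample.

\section{Potentials with poles along a period image}\label{secpot}

In this section $\Gamma$ is torsion-free, $M=\Gamma\bs D$, and $Y=\phi(X)$ for a period map from a smooth projective variety $X$. We fix an admissible $\rho$. Our goal is the following.

\begin{prop}\label{potential}
Suppose $\dim Y<N$. There is a quasi-plurisubharmonic function $\psi$ on $M$, smooth outside $Y$, such that $\nu(\psi,y)\ge1$ for all $y\in Y$ and
\[dd^c\psi\ge-c\rho^{-2}\delta_\rho(Y)\,\eta.\]
\end{prop}

\subsection{Preliminaries}
\begin{lemma}\label{basic}
The space $Y$ is projective and $L$ is ample on it. If $g:Z\to Y$ is a morphism from a smooth projective variety, then $g^*\eta=g^*\omega$.
\end{lemma}
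\begin{proof}
The map $Y\to\Aut(V_\Z,Q)\bs D$ is proper with discrete fibers. Its image is a period image, on which $L$ is ample by \cite[Theorem 1.1]{BBT}. This gives the first claim. Every irreducible subvariety of $Y$ is dominated by a subvariety of $X$, so its tangent space at a general point is horizontal. Thus $g$ is horizontal on a dense open set, hence everywhere.
\end{proof}

Write $\eta_1,\eta_2$ for the pullbacks of $\eta$ to $D\times D$.

\begin{lemma}\label{kernel}
There is a $G$-invariant function $\Psi:D\times D\to[-\infty,0]$, smooth off the diagonal and with support in $\{\dist<\rho\}$, such that:
\begin{enumerate}
\item $dd^c\Psi\ge-a(\eta_1+\eta_2)$, where $a=c\rho^{-2}$;
\item near the diagonal $\Psi=\log(\|\sigma\|^2/\rho^2)$, where $\sigma$ is a holomorphic section of a Hermitian vector bundle whose components generate the ideal of the diagonal.
\end{enumerate}
\end{lemma}
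\begin{proof}
Let $\sigma(x,y)\in\bigoplus_p\Hom(F^p_x,V_\C/F^p_y)$ be induced by the identity of $V_\C$, and use the Hodge metrics. The components of $\sigma$ generate the ideal of the diagonal. The bundles $F^p$ and $V_\C/F^p$ are homogeneous, so they have bounded curvature, and
\[dd^c\log\|\sigma\|^2\ge-c(\eta_1+\eta_2).\]
The group $G$ acts cocompactly on $\{\dist\le1\}$. After multiplying $\sigma$ by a constant, we therefore have $\|\sigma\|\ge\dist$ and $|d\|\sigma\||\le c$ on this set.

Fix a smooth nondecreasing function $\theta$ with $\theta(t)=t$ for $t\le-2$ and $\theta(t)=0$ for $t\ge-1$. Put $u=\log(\|\sigma\|^2/\rho^2)$, and let $\Psi$ be $\theta(u)$ on $\{\dist<\rho\}$ and zero elsewhere. Then $dd^c\Psi=\theta'(u)\,dd^cu+\theta''(u)\,du\wedge d^cu$, and $|du|\le c/\rho$ wherever $\theta''(u)\ne0$. This gives (1).
\end{proof}

The locally finite sum $\sum_{\gamma\in\Gamma}\Psi(x,\gamma y)$ descends to $M\times M$, and we denote it again by $\Psi$. Since $\rho$ is admissible, at most one term is nonzero near any point of $M\times Y$. So (1) and (2) still hold near $M\times Y$.

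\subsection{Proof of Proposition \ref{potential}}
We treat each component separately and add the resulting functions. So let $Y$ be irreducible of dimension $n$. It is enough to construct $\psi$ with the stated singularities and with
\begin{equation}\label{hess}
(dd^c\psi)_x\ge-(n+1)a^{n+1}\Bigl(\int_{Y\cap B(x,\rho)}\omega^n\Bigr)\eta_x\qquad(x\notin Y).
\end{equation}

\step{1} Let $g:Z\to Y$ be a resolution. Pull $\Psi$ back to $(M\smallsetminus Y)\times Z$, where it is smooth. Put
\[\alpha=a\,g^*\omega=a\,g^*\eta,\qquad\Theta=dd^c\Psi+\alpha.\]
Both forms are closed, and $\alpha\ge0$ and $\Theta+a\eta_1\ge0$. For $x\notin Y$ define
\[\psi(x)=\sum_{j=0}^n\int_{\{x\}\times Z}\Psi\,\Theta^j\wedge\alpha^{n-j}.\]
This function is smooth. Each summand is $\le0$, because $\Psi\le0$ and $\Theta$ is semipositive on $\{x\}\times Z$.

Integration along $Z$ commutes with $dd^c$, and $\alpha^{n+1}=0$. Hence
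\[dd^c\psi=\int_Z(\Theta^{n+1}-\alpha^{n+1})=\int_Z\Theta^{n+1}.\]
Fix $x$ and let $Z_x=g^{-1}(B(x,\rho))$. Near $\{x\}\times(Z\smallsetminus Z_x)$ we have $\Theta=\alpha$, so only $Z_x$ contributes. Terms divisible by $\eta_1^2$ have fiber degree less than $2n$ and integrate to zero. Thus, at $x$,
\[0\le\int_{Z_x}(\Theta+a\eta_1)^{n+1}=dd^c\psi+(n+1)a\Bigl(\int_{Z_x}\Theta^n\Bigr)\eta.\]
By Stokes' theorem $\int_{Z_x}\Theta^n=\int_{Z_x}\alpha^n$, and \eqref{hess} follows. As $\psi$ is bounded above, it extends across the analytic set $Y$ as a quasi-plurisubharmonic function. Any inequality $dd^c\psi\ge-A\eta$ valid outside $Y$ persists for the extension.

\step{2} Let $y$ be a point over which $g$ is an isomorphism. Choose coordinates on $M$ centered at $y$ in which $Y$ is the linear subspace $\C^n\subset\C^N$, and fix $\xi\notin\C^n$. By Lemma \ref{kernel}(2) there is a positive definite Hermitian form $h$ on $\C^N$ such that
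\[\Psi(t\xi,tz)-\log|t|^2\longrightarrow\log h(\xi-z,\xi-z)\qquad(t\to0)\]
smoothly for $z$ in compact subsets of $\C^n$. Under the same rescaling $\alpha$ tends to zero. So $\Theta^n$ tends to a Fubini--Study volume form on $\C^n$, of total mass $1$.

In the definition of $\psi(t\xi)$, keep only the summand $j=n$ and the region $|z|\le R$. This can only increase the value. Letting $t\to0$ and then $R\to\infty$ gives
\[\liminf_{t\to0}\frac{\psi(t\xi)}{\log|t|^2}\ge1.\]
A Lelong number equals that of the restriction to almost every line through the point \cite{Siu}. Hence $\nu(\psi,y)\ge1$, and by upper semicontinuity this holds at every point of $Y$.\qed

\section{A very ampleness criterion}\label{seccrit}

This section involves no Hodge theory. Note that $L$ is only assumed to be positive on $Y$.

\begin{prop}\label{criterion}
Let $(M,\eta)$ be a Hermitian manifold of dimension $N$ and $Y\subset M$ a compact, nowhere dense analytic subset. Let $L$ be a line bundle on $M$ which is ample on $Y$, and let $A,a,\kappa>0$. Assume:
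\begin{enumerate}
\item every curve $B\subset Y$ satisfies $\int_B\eta\le L\cdot B$ and $K_M\cdot B\le\kappa L\cdot B$;
\item there is a quasi-plurisubharmonic $\psi$ with $dd^c\psi\ge-A\eta$, locally bounded outside $Y$, whose Lelong numbers on $Y$ are at least $1$;
\item for each $y\in Y$ there is a quasi-plurisubharmonic $\psi_y$ with $dd^c\psi_y\ge-a\eta$, locally bounded outside $y$, and equal to $\log|z|^2+O(1)$ in coordinates centered at $y$.
\end{enumerate}
Then $L^m$ is $k$-jet ample on the thickening $Y_\ell$ for all $m\ge6N\ell A+N(k+1)a+\kappa$.
\end{prop}

We use Demailly's approximation theorem in the following form.

\begin{thm}[Demailly {\cite[Proposition 3.7]{D1}}]\label{demailly}
Let $\psi$ be quasi-plurisubharmonic on $M$ with $dd^c\psi\ge-A\eta$, let $Y\subset M$ be compact, and let $\epsilon>0$. On a neighborhood of $Y$ there are a coherent ideal $\fa$, an integer $q\ge1$, and a quasi-plurisubharmonic $\psi'$ with $dd^c\psi'\ge-(A+\epsilon)\eta$, such that locally $\psi'=\frac1q\log\sum|g_j|^2+O(1)$ for generators $g_j$ of $\fa$, and
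\[\nu(\psi,x)-\epsilon\le\tfrac1q\ord_x\fa\le\nu(\psi,x)\quad\text{for all }x.\]
\end{thm}

Here $\fa$ is the multiplier ideal of $q\psi$. The reference takes $M$ compact. Its proof glues approximations on finitely many coordinate balls, and applies unchanged near any compact subset.

\begin{proof}[Proof of Proposition \ref{criterion}]
Fix distinct points $y_i\in Y$ and positive integers $k_i$ with $\sum k_i\le k+1$. Put $\fb=\prod\fm_{y_i}^{k_i+N-1}\subset\O_M$ and $b=N(k+1)a$. We freely shrink $M$ around $Y$.

\step{1} Apply Theorem \ref{demailly} with $\epsilon=\min(A,\frac12)$. Then $\fa$ has zero set $Y$, its order is at least $q/2$ at every point of $Y$, and $dd^c\psi'\ge-2A\eta$. Let $\pi:M'\to M$ be a log resolution of $\fa$ and $\fb$, obtained by blowing up centers lying over $Y$. Write
\[\fa\O_{M'}=\O(-qE),\qquad\fb\O_{M'}=\O(-F).\]
The support of the $\Q$-divisor $E$ is the simple normal crossing divisor $\pi^{-1}(Y)$, and it contains the supports of $F$ and $K_{M'/M}$. Its components $S$ are projective over $Y$, so they are smooth projective varieties. We omit $\pi^*$ from the notation.

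\step{2} We claim that $2AL-E$ and $bL-F$ are nef on each $S$. Choose a smooth metric on $\O(qE)$ with Chern form $q\beta$, and let $s$ be the canonical section. The function $v=\psi'\circ\pi-\frac1q\log\|s\|^2$ is locally bounded on $M'$. Outside $\pi^{-1}(Y)$ it satisfies
\[dd^cv\ge\beta-2A\eta.\]
It therefore extends to a locally bounded quasi-plurisubharmonic function satisfying the same inequality. Being bounded, it can be restricted to the normalization of any curve $B\subset S$. Integrating gives $E\cdot B\le2A\int_B\eta\le2AL\cdot B$. The same argument with $\sum(k_i+N-1)\psi_{y_i}$ in place of $\psi'$ shows that $bL-F$ is nef.

There is an effective divisor $H$ supported on $\pi^{-1}(Y)$ with $-H$ relatively ample. Add a small multiple of $H$ to $E$, and then increase the coefficients slightly. We obtain a real divisor $E'\ge E$ with the same support such that $3AL-E'$ is ample on every $S$ and the coefficients of $E'$ are linearly independent over $\Q$.

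\step{3} Put $T=2N\ell$ and
\[\cF_t=\O_{M'}(K_{M'/M}-F-\lfloor tE'\rfloor),\qquad0\le t\le T.\]
This decreasing family jumps at finitely many $t>0$. At each jump exactly one component $S$ has an integral coefficient in $tE'$. By adjunction, $(\cF_{t-0}/\cF_t)\otimes L^m$ is a line bundle on $S$ of class
\[K_S+\{tE'\}|_S+(mL-K_M-F-tE')|_S.\]
The fractional part $\{tE'\}|_S$ has simple normal crossing support and coefficients less than $1$. The last term is ample, since it is the restriction of
\[t(3AL-E')+(bL-F)+(\kappa L-K_M)+(m-3At-b-\kappa)L.\]
By the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz}, this line bundle has no higher cohomology. Real coefficients cause no difficulty, as ampleness is an open condition. We conclude that
\begin{equation}\label{vanish}
H^1\bigl(M',(\cF_0/\cF_T)\otimes L^m\bigr)=0.
\end{equation}

\step{4} Let $\cJ_t=\pi_*\cF_t\subset\O_M$. Since $-F-TE'$ is relatively ample, the relative Kawamata--Viehweg theorem for projective morphisms of complex spaces \cite[\S3]{Nak} gives $R^1\pi_*\cF_T=0$. Hence $\cJ_0/\cJ_T=\pi_*(\cF_0/\cF_T)$. By \eqref{vanish} and the Leray spectral sequence, $H^1(M,(\cJ_0/\cJ_T)\otimes L^m)=0$. So the map
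\begin{equation}\label{onto}
H^0(M,L^m\otimes\O_M/\cJ_T)\to H^0(M,L^m\otimes\O_M/\cJ_0)
\end{equation}
is surjective.

It remains to identify the two ideals. The ideal $\cJ_0$ is the multiplier ideal $\cJ(\fb)=\prod\fm_{y_i}^{k_i}$. As $\fa^{2N/q}$ has order at least $N$ at every point of $Y$, its multiplier ideal is contained in $I_Y$. Subadditivity of multiplier ideals \cite{DEL} then gives
\[\cJ_T\subset\cJ(\fa^{2N\ell/q})\subset\cJ(\fa^{2N/q})^\ell\subset I_Y^\ell.\]
Thus the sections on the left of \eqref{onto} restrict to $Y_\ell$, and they realize all jets at the $y_i$.
\end{proof}

\section{Effective ampleness on period images}\label{secproof}

\begin{proof}[Proof of Theorem \ref{mainlocal}]
Suppose first that $\dim Y<N$. We check the hypotheses of Proposition \ref{criterion}. The bundle $L$ is ample on $Y$ by Lemma \ref{basic}. The invariant Chern form of $K_M$ is at most $c\eta$, so the same lemma gives (1) with $\kappa=c$. Proposition \ref{potential} gives (2) with $A=c\rho^{-2}\delta_\rho(Y)$. The functions $\psi_y=\Psi(\cdot,y)$ give (3) with $a=c\rho^{-2}$. The theorem follows in this case.

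A component of $Y$ of dimension $N$ is a connected component of $M$ on which $\omega=\eta$. There the assertion follows from Nadel vanishing for the weight $\sum(k_i+N-1)\Psi(\cdot,y_i)$.
\end{proof}

\begin{lemma}\label{radius}
There is $\rho_0>0$, depending only on the Hodge numbers, such that if $\Gamma$ is torsion-free and has no nontrivial unipotent element, then every ball of radius $\rho_0$ in $D$ injects into $\Gamma\bs D$.
\end{lemma}
\begin{proof}
Suppose $\gamma\in\Gamma$ moves a point $x$ by less than $2\rho_0$. By homogeneity the Hodge norms at $x$ and $\gamma x$ differ by a factor of at most $\exp(c\rho_0)$. This number therefore bounds the eigenvalues of $\gamma$. Only finitely many monic integral polynomials of given degree have all their roots in $\{|z|\le2\}$. So for small $\rho_0$ the eigenvalues have modulus at most $1$, and by Kronecker's theorem they are roots of unity. A power of $\gamma$ is then unipotent, which forces $\gamma=1$.
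\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ be the order of $\mathrm{GL}(V_\Z/3V_\Z)$, and let $\Gamma'\subset\Gamma$ be the kernel of reduction modulo $3$. It is torsion-free, and the order of $\Pi=\Gamma/\Gamma'$ divides $e$. If $\Gamma$ is itself torsion-free, take instead $\Gamma'=\Gamma$ and $e=1$. Let $Y'\subset\Gamma'\bs D$ be the reduced preimage of $Y$.

We may assume $X$ is smooth and quasi-projective. By local liftability, $Y'$ is the period image of a finite \'etale cover $X'$ of $X$. The local monodromy at the boundary of a log smooth projective compactification $\bar X'$ is quasi-unipotent \cite[Lemma 4.5]{Sch}, hence trivial. So the period map extends to $\bar X'$ \cite[Theorem 9.5]{G}, and Theorem \ref{mainlocal} applies to $Y'$. In particular $Y=\Pi\bs Y'$ is projective. We have
\[\delta_{\rho_0}(Y')\le\rho_0^{-2N}\deg Y',\qquad1\le\deg Y'\le e\deg Y.\]
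By Lemma \ref{radius} there is thus a constant $C$ such that $L^m$ is $2e^2$-jet ample on $Y'$ for all $m\ge C\deg Y$.

Suppose in addition that $e$ divides $m$. Then $L^m$ descends to a line bundle on $Y$, whose sections are the $\Pi$-invariant sections on $Y'$. Let $y'\in Y'$ lie over $y$. Each $f\in\fm_{y'}$ is a root of $\prod_\gamma(t-\gamma f)$, where $\gamma$ runs over the stabilizer of $y'$. Hence $f^e\in\fm_y\O_{Y',y'}$. In characteristic zero the $e$th powers generate $\fm_{y'}^e$, so $\fm_{y'}^e\subset\fm_y\O_{Y',y'}$.

It follows that for every subscheme $Z\subset Y$ of length two, $H^0(Y',L^m)$ surjects onto the sections of $L^m$ on the scheme-theoretic preimage of $Z$. Taking $\Pi$-invariants, we see that $H^0(Y,L^m)\to H^0(Z,L^m)$ is onto.
\end{proof}

\begin{remark}
Apart from ampleness on $Y$, the proof uses horizontality only to compare $\omega$ with a Hermitian metric along $Y$. In that generality a linear bound is optimal. Take $L=\O(-1,2)$ on $\PP^1\times\PP^1$, and let $Y$ be the union of the graphs of $d$ distinct unitary automorphisms. Then $H^0(Y,L^m)=0$ for $0<m<d/2$, since $H^0(\O(-m,2m))$ and $H^1(\O(-m-d,2m-d))$ both vanish.
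\end{remark}

\section{Period images without sections}\label{seclower}

We now prove Theorem \ref{mainlower}. In this section the symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants depending only on the fixed data of the construction.

\subsection{The construction}
Let $\kk=\Q(\zeta)\subset\C$ with $\zeta=\exp(2\pi i/5)$. On $V_\Z=\O_\kk^3$ consider
\[h(u,w)=\tfrac{1+\sqrt5}{2}(u_1\bar w_1+u_2\bar w_2)-u_3\bar w_3,\qquad Q=-\operatorname{tr}_{\kk/\Q}h.\]
The two complex places of $\kk$ give $V_\R=W\oplus W'$. The form $h$ has signature $(2,1)$ on $W=\C^3$ and is negative definite on $W'$. In particular $h(u,u)\neq0$ for all nonzero $u\in V_\Q$.

Let $\Omega$ be the set of orthogonal decompositions $W=\ell_1\oplus\ell_0\oplus\ell_2$ into lines, with $\ell_1$ and $\ell_2$ positive. The flag $\ell_1\subset\ell_2^\perp$ identifies $\Omega$ with an open subset of the flag variety of $W$. Setting
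\[V^{2,0}=\ell_1\oplus\bar\ell_2\subset W\oplus\overline W\subset V_\C\]
realizes $\Omega$ as a Mumford--Tate domain of polarized Hodge structures with Hodge numbers $(2,8,2)$. Up to a constant factor, the square of the Hodge norm $|u|_x$ is the sum of $|h|$ over the components of $u$ in $\ell_1,\ell_0,\ell_2,W'$.

Let $\Gamma\subset\mathrm{SU}(V_\Z,h)$ be the principal congruence subgroup of level $3$. It is torsion-free. As $h$ is anisotropic, $\Gamma$ has no nontrivial unipotent elements and $M=\Gamma\bs\Omega$ is compact.

Three curves pass through each point of $\Omega$. Fixing $\ell_0$ gives a projective line. On it $F^2\cong\O(-1)^{\oplus2}$, so $L\cong(\det F^2)^2$ has constant negative curvature. Fixing $\ell_2$, or fixing $\ell_1$, gives a horizontal curve isomorphic to the unit disc. We call these \emph{discs} of the first and second kind. A disc $\Delta$ is \emph{rational} if its fixed line is spanned by the $W$-component of a $\kk$-line $U_\Delta\subset V_\Q$.

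For a $\kk$-subspace $U\subset V_\Q$, let $H_x(U)$ be the fourth root of the covolume of $U\cap V_\Z$ for the norm $|\cdot|_x$. If $x$ lies on a rational disc $\Delta$, then $U_\Delta$ and $U_\Delta^\perp$ are Hodge substructures. Their squared covolumes are then the absolute values of the discriminants of $Q$ on the two lattices, and these agree up to a bounded factor. So the \emph{height} $H(\Delta)=H_x(U_\Delta)$ does not depend on $x\in\Delta$, and $H_x(U_\Delta^\perp)\asymp H(\Delta)$. Put
\[\mu(\Delta,x)=\min\{H_x(U):U\subset U_\Delta^\perp\text{ a $\kk$-line}\},\qquad b(\Delta,x)=H(\Delta)/\mu(\Delta,x).\]
By homogeneity $\log\mu$ and $\log b$ are Lipschitz in $x$, uniformly in $\Delta$.

Multiplication by $\zeta$ is an isometry, so the successive minima of $U\cap V_\Z$ come in groups of four equal numbers. By Minkowski's second theorem, $H_x$ of a line is comparable to the length of its shortest lattice vector. Likewise, if $\lambda_1\le\lambda_2$ are the two values of the minima of $U_\Delta^\perp$ at $x$, then
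\begin{equation}\label{minima}
\mu\asymp\lambda_1,\qquad b\asymp\lambda_2,\qquad H\asymp\lambda_1\lambda_2.
\end{equation}
Since $M$ is compact, nonzero lattice vectors have length $\gtrsim1$, and
\begin{equation}\label{count}
\#\{u\in V_\Z:|u|_x\le R\}\lesssim R^{12}\qquad(R\ge1),
\end{equation}
uniformly in $x$. In particular $1\lesssim b\lesssim H$.

Let $Y_T\subset M$ be the image of the union of the rational discs of height at most $T$. By \eqref{count}, a fixed compact subset of $\Omega$ meets $O(T^{12})$ of these discs, each in a set of bounded area. Distinct discs of the same kind are disjoint, and discs of different kinds are never tangent. So for large $T$ the set $Y_T$ is a compact nodal curve with
\begin{equation}\label{degree}
\deg Y_T\lesssim T^{12}.
\end{equation}
It is the period image of its normalization.

\subsection{Chains of rational discs}
The first lemma moves from a rational disc to a nearby one of controlled complexity.

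\begin{lemma}\label{descent}
Let $q$ be sufficiently large, let $x$ be a point of a rational disc $\Delta$, and write $H=H(\Delta)$ and $b=b(\Delta,x)$. There is a point $x'\in\Delta$, at distance $O(1/q)$ from $x$ in $\Delta$, which lies on a rational disc $\Delta'$ of the other kind with
\[H(\Delta')\lesssim q^2b,\qquad b(\Delta',x')\lesssim q^2(Hb)^{1/3}.\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $\Delta$ fixes $\ell_2$. Let $P=U_\Delta^\perp$, let $R=\lambda_2/\lambda_1$, and let $v$ be a unit vector of the line $\ell_1$ at $x$. Consider the ball $B\subset P_\R\cong\R^8$ with center $q^2\lambda_2v$ and radius $q\lambda_2$. The $W$-component of any lattice vector $w\in B$ spans a positive line of $\ell_2^\perp$ within $O(1/q)$ of $\ell_1$. This defines a point $x'\in\Delta$ and a rational disc $\Delta'$ through $x'$ with $U_{\Delta'}=\kk w$. The norms at $x$ and $x'$ are comparable, so $H(\Delta')\lesssim q^2\lambda_2$.

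We now choose $w$. The lattice $P\cap V_\Z$ has covering radius $O(\lambda_2)$, so $B$ contains $\gtrsim q^8R^4$ lattice vectors. The $\kk$-line through a shortest vector of $P$ accounts for $O(q^4R^4)$ of them. Any other $\kk$-line has minimum at least $\lambda_2$ and accounts for $O(q^4)$. For large $q$, the lattice vectors of $B$ therefore span $\gtrsim q^4R^4$ distinct $\kk$-lines.

A vector of $V_\Z\smallsetminus U_\Delta$ is orthogonal to exactly one $\kk$-line of $P$. By \eqref{count} there are $O(R^4)$ such vectors of length at most $R^{1/3}$. So we can choose $w$ orthogonal to none of them. The nonzero lattice vectors of $U_\Delta$ have length $\gtrsim H\gtrsim R^{1/3}$. Hence $\mu(\Delta',x')\gtrsim R^{1/3}$, and by \eqref{minima}
\[b(\Delta',x')\lesssim q^2\lambda_2R^{-1/3}=q^2(\lambda_1\lambda_2^2)^{1/3}\asymp q^2(Hb)^{1/3}.\qedhere\]
\end{proof}

Next we introduce coordinates. For each ordering of the standard basis of $W$, the flags
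\[\langle(1,t_1,t_3)\rangle\subset\langle(1,t_1,t_3),(0,1,t_2)\rangle\]
form a chart, and these six charts cover the flag variety. After translating by $\Gamma$, any ball of a fixed small radius lies in a fixed compact subset of the intersection of $\Omega$ with one chart. We always work in these compact sets, where the Euclidean and invariant distances are comparable. The two kinds of discs are the leaves of the vector fields
\[\xi_1=\partial_1+t_2\partial_3,\qquad\xi_2=\partial_2,\qquad\text{and}\quad[\xi_2,\xi_1]=\partial_3.\]
Both discs through a point are rational if and only if its coordinates lie in $\kk$. In that case the larger of their two heights and the Weil height of $(t_1,t_2,t_3)$ are polynomially bounded in terms of each other.

Let $q$ be a large integer and put $T=q^{n_0}$, where $n_0$ is a constant fixed in the next proposition. A \emph{grid point} is a point with coordinates in $q^{-1}(\Z+\Z\zeta)$. A pair $(\Delta,x)$, with $\Delta$ rational and $x\in\Delta$, is \emph{good} if
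\[H(\Delta)\le T,\qquad b(\Delta,x)\le T/q^3.\]
We then also call $x$ a good point. A \emph{chain} is a path made of finitely many segments, each of which lies in a rational disc forming a good pair with one of the endpoints of the segment.

\begin{prop}\label{connect}
For a suitable $n_0$ and all large $q$:
\begin{enumerate}
\item each disc through a grid point forms a good pair with every one of its points;
\item any two good points $x,x'$, at distance less than a fixed small constant, are joined by a chain of length $\lesssim\dist(x,x')^{1/2}+q^{-1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n_0\ge16$. Apply Lemma \ref{descent} to a good pair. The new pair has $H\lesssim T/q$ and $b\lesssim q^2T^{2/3}$, so it is again good. Since $b\lesssim H$, the product $\Phi=Hb$ changes according to
\[\Phi'\lesssim q^4b\,\Phi^{1/3}\lesssim q^4\Phi^{5/6}.\]
Initially $\Phi\le q^{2n_0}$. After a number of steps depending only on $n_0$ we have $\Phi\lesssim q^{25}$, and this persists. So every good point is joined, by a chain of length $O(1/q)$, to the intersection point of two rational discs of height $O(q^{25})$.

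Do this for $x$ and $x'$, and put $\epsilon=\dist(x,x')+1/q$. We obtain two points at distance $O(\epsilon)$ whose coordinates lie in $\kk$ and have height at most $q^{O(1)}$. Starting from the first, flow along $\xi_2$ and $\xi_1$ for times $O(\epsilon)$ to match the first two coordinates of the second. The third coordinates then differ by some $z\in\kk$ with $|z|\lesssim\epsilon$. Let $j=\lceil\epsilon^{-1/2}\rceil\le q$. Flowing along $\xi_2,\xi_1,\xi_2,\xi_1$ for the complex times
\[jz,\quad1/j,\quad-jz,\quad-1/j\]
adds $z$ to the third coordinate and leaves the others unchanged.

The resulting path has length $O(\epsilon^{1/2})$. Its vertices have coordinates in $\kk$ of height at most $q^{O(1)}$, and so do the grid points. For large $q$ the discs through all these points have height at most $q^{n_1}$, where $n_1$ is independent of $n_0$. Since $b\lesssim H$, taking $n_0=\max(16,n_1+4)$ makes these discs good at every point. This proves both claims.
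\end{proof}

\subsection{Proof of Theorem \ref{mainlower}}
By \eqref{degree} it is enough to show that $H^0(Y_T,L^m)=0$ for $1\le m\le q^{1/21}$ once $q$ is large. Suppose $s$ is a nonzero section. Replacing it by a power, we may assume $\frac12q^{1/21}\le m\le q^{1/21}$.

\step{1} We first locate a weighted maximum of $|s|$. For a large constant $n_2$, define a positive continuous function on the normalization of $Y_T$ by
\[w(\Delta,x)=\min\Bigl(1,\frac{T}{q^3\,b(\Delta,x)}\Bigr)^{n_2m}.\]
Scale $s$ so that $w|s|$ has maximum $1$, attained at $(\Delta_0,x_0)$. We claim that this pair is good.

If not, then near $x_0$ on $\Delta_0$ we have $b>T/q^3$ and $\mu<q^3$. By \eqref{minima} only one $\kk$-line of $U_{\Delta_0}^\perp$ can have $H_x<2q^3$. So $\mu(\Delta_0,x)=H_x(\kk u)$ for a fixed $u$ and all $x$ near $x_0$. Now $H_x(\kk u)^4$ is a constant multiple of $|u_W|_x^2$, where $u_W$ is the $W$-component of $u$. This component is not isotropic, so for a suitable coordinate $\tau$ identifying $\Delta_0$ with the unit disc,
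\[|u_W|_x^2=\mathrm{const}\cdot\frac{1+|\tau|^2}{1-|\tau|^2}.\]
The restriction of $\omega$ to $\Delta_0$ is a fixed multiple of the Poincar\'e form, so $dd^c\log\mu\gtrsim\omega$ near $x_0$. On the other hand $dd^c\log|s|^2=-m\omega$ there. For $n_2$ large, $\log(w|s|)$ is thus strictly subharmonic at $x_0$, which is impossible at a maximum. This proves the claim.

Consequently $|s(x_0)|=1$, and $|s|\le1$ at all good points. As $\log w$ is $O(m)$-Lipschitz, we also have
\begin{equation}\label{bounded}
|s|\lesssim1\quad\text{on the ball of radius $1/m$ about $x$ in $\Delta$, for each good pair }(\Delta,x).
\end{equation}

\step{2} We extend $s$ approximately to a ball in $\Omega$. Work in a chart around $x_0$. Choose a holomorphic frame $\mathbf e$ of $L$ with $|\mathbf e(x_0)|=1$ and with $\log|\mathbf e|$ uniformly Lipschitz, and put $f=s/\mathbf e^m$. Within distance $O(1/m)$ of $x_0$ we have $|\mathbf e|^m\asymp1$. For good points $x,x'$ within $3/m$ of $x_0$,
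\begin{equation}\label{holder}
|f(x)-f(x')|\lesssim m\bigl(|x-x'|^{1/2}+q^{-1/2}\bigr).
\end{equation}
To see this, join them by the chain of Proposition \ref{connect}. If its length exceeds $1/(2m)$, the bound follows from $|f|\lesssim1$. Otherwise \eqref{bounded} and Cauchy's estimate show that $f$ is $O(m)$-Lipschitz on each segment. The values on consecutive segments agree at their common endpoint, because $s$ is a section on $Y_T$ and not only on its normalization.

On the ball of radius $2/m$ about $x_0$, let $\tilde f(x)$ be the value of $f$ at a grid point nearest to $x$. Within this ball, each parametrized leaf of $\xi_1$ or $\xi_2$ stays within $O(1/q)$ of a leaf through a grid point. On the latter $f$ is holomorphic and all points are good. By \eqref{holder}, the restriction of $\tilde f$ to every leaf is within $O(mq^{-1/2})$ of a holomorphic function. Each $\xi_j$ is a coordinate field in volume-preserving holomorphic coordinates. So Fubini's theorem gives, for every test function $\chi$,
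\[\Bigl|\int\tilde f\cdot\bar\xi_j\chi\Bigr|\lesssim mq^{-1/2}\|\bar\xi_j\chi\|_{L^1}\qquad(j=1,2).\]
We have
\[\bar\partial_2\chi=\bar\xi_2\chi,\qquad\bar\partial_3\chi=\bar\xi_2\bar\xi_1\chi-\bar\xi_1\bar\xi_2\chi,\qquad\bar\partial_1\chi=\bar\xi_1\chi-\bar\partial_3(\bar t_2\chi).\]
Hence $|\int\tilde f\cdot\bar\partial_j\chi|\lesssim mq^{-1/2}\|\chi\|_{W^{2,1}}$ for $j=1,2,3$.

Let $f_1$ be the convolution of $\tilde f$ with a standard mollifier of radius $q^{-1/5}$. This mollifier has $W^{2,1}$-norm $O(q^{2/5})$. Put $\theta=mq^{-1/10}$. By the last estimate and \eqref{holder}, on the ball of radius $1/m$ about $x_0$ we have
\begin{equation}\label{almost}
|\bar\partial f_1|\lesssim\theta,\qquad|f_1|\le|\mathbf e|^{-m}+O(\theta),\qquad|f_1(x_0)|\ge1-O(\theta).
\end{equation}

\step{3} Restrict to the projective line through $x_0$ on which $\ell_0$ is fixed. Take a round disc in it, centered at $x_0$, of radius $\asymp1/m$ and contained in the ball of \eqref{almost}. Since $L$ has constant negative curvature on this line, the mean of $\log|\mathbf e|$ over the boundary circle is $\gtrsim m^{-2}$. By the Cauchy--Pompeiu formula, $f_1$ differs on the disc by $O(\theta)$ from a holomorphic function $f_2$. The sub-mean value inequality and \eqref{almost} give, for some constant $c'>0$,
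\[-O(\theta)\le\log|f_2(x_0)|\le\operatorname{mean}\log|f_2|\le-\frac{c'}{m}+O(\theta).\]
So $1/m\lesssim\theta$, that is, $m^2\gtrsim q^{1/10}$. For large $q$ this contradicts $m\le q^{1/21}$.\qed

\section{Applications}\label{secapp}

Below, $C$ and $e$ are the constants of Theorem \ref{main}.

\subsection{Effective semiampleness}
In the absence of unipotent monodromy we obtain a quantitative form of the semiampleness theorem \cite[Corollary 1.3]{BFMT} for big Griffiths bundles. The canonical class does not enter.

\begin{cor}
Let $X$ be a connected smooth projective variety of dimension $n$, carrying a polarized integral variation of Hodge structures with generically finite period map. Assume the monodromy group has no nontrivial unipotent element. Then $L_X^m$ is globally generated for every multiple $m$ of $e$ with $m\ge C\,(L_X^n)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} with $\Gamma$ the monodromy group, and use $\deg Y\le(L_X^n)$.
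\end{proof}

\subsection{Boundedness}
\begin{cor}
Fix the Hodge numbers and $d>0$. Let $(V_\Z,Q)$ vary, and let $\Gamma$ range over all subgroups with no nontrivial unipotent element. The irreducible period images of degree at most $d$ form a bounded family of projective varieties.
\end{cor}
\begin{proof}
By Theorem \ref{main}, such an image of dimension $n\le N$ embeds in a projective space with degree at most $(Cd+e)^nd$. The dimension of its linear span is then bounded too, so finitely many Chow varieties suffice.
\end{proof}

\subsection{Independence of the level}
\begin{cor}
Let $\Gamma$ and $Y$ be as in Theorem \ref{mainlocal}. There is an integer $m_0$ such that, for every $m\ge m_0$ and every subgroup $\Gamma'\subset\Gamma$ of finite index, $L^m$ is very ample on the preimage of $Y$ in $\Gamma'\bs D$.
\end{cor}
\begin{proof}
A radius $\rho$ which is admissible for $Y$ is admissible for the preimage. Choose $\rho$ so small that $2\rho$ is admissible. Then every ball of radius $\rho$ which meets the preimage maps isomorphically to a ball in $\Gamma\bs D$. So the local degree does not depend on $\Gamma'$, and Theorem \ref{mainlocal} applies.
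\end{proof}

\end{document}
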